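\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enotez}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{introthm}{Theorem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\iprec}{\prec^{\mathrm{i}}}
\newcommand{\isim}{\sim^{\mathrm{i}}}
\DeclareMathOperator{\Hom}{Hom}
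\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\gl}{gl}

\begin{document}

\title[Structure theorems for quasi-convergent paths]{A short proof of the structure theorems for quasi-convergent paths of stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner, Jiang and Robotis showed that a quasi-convergent path of stability conditions yields a filtered semiorthogonal decomposition with pre-stability conditions on the graded pieces. They also showed that a semiorthogonal decomposition of a smooth and proper category comes from such a path whenever its factors have stability conditions. We give short proofs of both results. The first follows from subadditivity of the imaginary part of a central charge, and the second from sorting a filtration by phase.
\end{abstract}

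\maketitle
\tableofcontents

\section{Introduction}

There are two standard ways to take apart the objects of a triangulated category $\cC$. A semiorthogonal decomposition, in the sense of Bondal and Kapranov \cite{BK90}, filters each object by pieces lying in triangulated subcategories. A stability condition, in the sense of Bridgeland \cite{Br07}, filters each object by semistable pieces of decreasing phase. The noncommutative minimal model program \cite{HL23} rests on the idea that the second structure degenerates to the first when groups of phases move infinitely far apart.

Halpern-Leistner, Jiang and Robotis \cite{HLJR} made this precise by introducing \emph{quasi-convergent paths} $\sigma_\bullet$ in the space of stability conditions $\Stab_\Lambda(\cC)$ (Definition \ref{D:qc}). Along such a path, each object has a limit Harder--Narasimhan (HN) filtration with factors in a class $\cP$ of limit semistable objects. Comparing the growth of phases gives an equivalence relation $\isim$ on $\cP$ whose classes are totally ordered. Breaking ties by the growth of masses gives a total preorder $\preceq$, with equivalence relation $\sim$. Let $\cC^E$, $\cC_{\preceq E}$ and $\cC_{\prec E}$ consist of the objects whose limit HN factors are all $\isim E$, all $\preceq E$ and all $\prec E$, respectively.

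The aim of this note is to give simpler proofs of the three main theorems of \cite{HLJR}, in full generality and without using any result of that paper. The first is the following.

\begin{introthm}[= Theorem \ref{T:sod} + Theorem \ref{T:quotient}]\label{T:one}
Let $\sigma_\bullet$ be quasi-convergent. For each $E\in\cP$, the subcategories $\cC^E$, $\cC_{\preceq E}$ and $\cC_{\prec E}$ are triangulated and thick. Moreover:
\begin{enumerate}
\item there is a pre-stability condition $\sigma_E$ on $\cC_{\preceq E}/\cC_{\prec E}$ whose nonzero semistable objects are, up to isomorphism, the $F\in \cP$ with $F\sim E$, and for these $Z_E(F)=\lim_{t\to\infty}Z_t(F)/Z_t(E)$; and
\item the categories $\cC^E$, for $E\in\cP/{\isim}$, form a semiorthogonal decomposition of $\cC$.
\end{enumerate}
\end{introthm}

The difficulty is that HN filtrations are not compatible with exact triangles. We handle it with a single statement, Proposition \ref{P:domination}: in a triangle $X\to Y\to X'$, each limit HN factor of $Y$ is dominated by a limit HN factor of $X$ or of $X'$. To prove it, one evaluates the imaginary part of the central charge on a heart of $\sigma_t$ that moves with the given factor. The proposition yields the thickness of all three subcategories, and also the $\Hom$-vanishing axiom in the quotient.

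The second theorem concerns the support property. It can be read off from the construction of $Z_E$; see Definition \ref{D:numerical} for the terminology.

\begin{introthm}[= Theorem \ref{T:numerical}]\label{T:two}
If $\sigma_\bullet$ is also numerical, then each $Z_E$ factors through the lattice $\Lambda_E$, and the path has the support property exactly when every $\sigma_E$ does.
\end{introthm}

The third theorem is a converse to the first.

\begin{introthm}[= Theorem \ref{T:converse}]\label{T:three}
Let $\cC$ be the homotopy category of a smooth, proper, idempotent complete pre-triangulated dg-category, and let $\cC=\langle\cC_1,\dots,\cC_n\rangle$ have nonzero factors. Suppose given $\tau_i\in\Stab_{\Lambda_i}(\cC_i)$ for each $i$, and put $\Lambda=\bigoplus_i\Lambda_i$. Then some numerical quasi-convergent path in $\Stab_\Lambda(\cC)$ returns, through Theorem \ref{T:one}, this decomposition and the $\bC$-orbits of the $\tau_i$.
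\end{introthm}

Here the semistable objects along the path can be listed explicitly, and HN filtrations are found by sorting. The proof applies to any decomposition of a smooth category into admissible factors, whether or not the category is proper.

\subsection*{Related work and attribution}

The three theorems and the definitions behind them are due to \cite{HLJR}. They have since been developed further in \cite{HLR25} and applied in \cite{KRZ26,RV26}, but the original proofs are the only ones we know of. The original proof of Theorem \ref{T:one} uses the t-stabilities of \cite{GKR04}, builds an auxiliary slicing on $\cC^E$, finds Serre subcategories in its hearts, and identifies two different Verdier quotients. None of these steps is needed here. The original proof of Theorem \ref{T:three} bounds the t-amplitude of exact functors using a Serre functor and then applies the gluing theorem of Collins and Polishchuk \cite{CP10}. We use neither. We do keep several ideas from \cite{HLJR}: comparing two phases by means of a direct sum, truncating the apex of a roof, deriving a uniform $\Hom$ bound from the diagonal bimodule, and the choice of path in Theorem \ref{T:three}.

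That objects of vanishing mass form a thick subcategory, with a stability condition on the quotient, is a theme of \cite{Bol23} and of \cite[Props.~4.4, 4.19]{BPPW}; see also \cite{Cho26}. In those settings the central charges converge, whereas here masses and phases may diverge at many different rates. Lemma \ref{L:weight} is folklore. It is an easy relative of the triangle inequality for mass \cite{Ike21,HLR26}, which we do not use. Exchanging adjacent factors of a filtration is a familiar device, and its connection with gluing is studied in \cite{FM18}. The description of the glued semistable objects as direct sums appears in \cite[\S3.2]{HLJR} as a consequence of gluing; we take it as the definition. More general gluing theorems are proved in \cite{CP10,EH26}.

\subsection*{Notation and conventions}

Throughout, $\cC$ is an essentially small triangulated category, and subcategories are full and closed under isomorphism. A dg-enhancement is used only in \S\ref{S:gluing}. For Verdier quotients see \cite[\S2.1]{Nee01}. All limits and $o(\cdot)$ symbols refer to $t\to\infty$.

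A \emph{filtration} of $X$ is a chain $0=X_0\to\cdots\to X_r=X$, and its \emph{factors} are the objects $\Cone(X_{j-1}\to X_j)$, listed by increasing $j$. The zero object has the empty filtration. By the octahedral axiom, one may refine a filtration using filtrations of its factors. One may also merge a run of consecutive factors into a single factor, which is then filtered by that run.

For a totally ordered set $I$, triangulated subcategories $(\cC_i)_{i\in I}$ form a \emph{semiorthogonal decomposition} if $\Hom(\cC_j,\cC_i)=0$ for $j>i$ and every object has a filtration whose successive factors lie in $\cC_{i_1},\dots,\cC_{i_r}$ for some $i_1>\cdots>i_r$. These factors define exact projection functors $\cC\to\cC_i$, and $K_0(\cC)=\bigoplus_iK_0(\cC_i)$.

\section{From paths to decompositions}

\subsection{Background on stability conditions}

A \emph{slicing} $\cQ$ is a family of additive subcategories $\cQ(\phi)$, $\phi\in\bR$, with three properties: $\cQ(\phi)[1]=\cQ(\phi+1)$; $\Hom(\cQ(\phi),\cQ(\psi))=0$ for $\phi>\psi$; and each object has an \emph{HN filtration}, whose factors are nonzero objects of $\cQ(\phi_1),\dots,\cQ(\phi_r)$ with $\phi_1>\cdots>\phi_r$. A \emph{pre-stability condition} $\sigma=(Z,\cQ)$ is a slicing together with a homomorphism $Z\colon K_0(\cC)\to\bC$ that sends nonzero objects of $\cQ(\phi)$ into $\bR_{>0}e^{i\pi\phi}$.

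If $X\ne0$ has HN factors $H_j\in\cQ(\phi_j)$, put $\phi_\sigma^+(X)=\phi_1$, $\phi_\sigma^-(X)=\phi_r$, and
\[
m_\sigma(X)=\sum_j|Z(H_j)|,\qquad
\phi_\sigma(X)=\sum_j\frac{|Z(H_j)|}{m_\sigma(X)}\,\phi_j,\qquad
\ell_\sigma(X)=\log m_\sigma(X)+i\pi\phi_\sigma(X).
\]
We call $\phi^+_\sigma(X)-\phi^-_\sigma(X)$ the \emph{width} of $X$. For $z\in\bC$, the pre-stability condition $z\cdot\sigma$ has the same semistable objects as $\sigma$, and $\ell_{z\cdot\sigma}=\ell_\sigma+z$.

We use the following basic facts from \cite[\S3]{Br07}. HN factors are unique up to isomorphism, so those of a direct sum are found by adding phase by phase. If $\phi_\sigma^-(X)>\phi_\sigma^+(Y)$, then $\Hom(X,Y)=0$. For $a\in\bR$, the objects with all HN phases in $(a,a+1]$ form the heart $\cQ(a,a+1]$ of a bounded t-structure. For this t-structure, the HN factors of $H^0(X)$ are those HN factors of $X$ whose phases lie in $(a,a+1]$.

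Fix a surjection $v\colon K_0(\cC)\to\Lambda$ onto a free Abelian group of finite rank, and a norm on $\Lambda\otimes\bR$. The set $\Stab_\Lambda(\cC)$ consists of those $\sigma$ for which $Z$ factors through $v$ and the \emph{support property} holds: there is $c>0$ with $|Z(X)|\ge c\|v(X)\|$ for all semistable $X$. Its topology is induced by that of $\Hom(\Lambda,\bC)$ together with the distance
\begin{equation}\label{E:metric}
d(\cQ,\cQ')=\sup_{X\ne0,\,\pm}|\phi^\pm_{\cQ}(X)-\phi^\pm_{\cQ'}(X)|
=\inf\{\delta\ge0:\cQ'(\phi)\subset\cQ[\phi-\delta,\phi+\delta]\text{ for all }\phi\};
\end{equation}
see \cite[Lem.~6.1]{Br07} and \cite{Bay19}.

\subsection{Paths and their preorders}

Let $\sigma_\bullet\colon[t_0,\infty)\to\Stab_\Lambda(\cC)$ be continuous. We shorten the subscript $\sigma_t$ to $t$, and put $\ell_t(F/E)=\ell_t(F)-\ell_t(E)$.

\begin{defn}[\cite{HLJR}]\label{D:qc}
A nonzero object is \emph{limit semistable} if its $\sigma_t$-width tends to $0$. Let $\cP$ be the class of these objects. A \emph{limit HN filtration} is a filtration with factors $G_1,\dots,G_r\in\cP$ such that $\liminf(\phi_t(G_j)-\phi_t(G_{j+1}))>0$ for $j<r$. The path is \emph{quasi-convergent} if
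\begin{enumerate}[label=(\roman*)]
\item every object has a limit HN filtration; and
\item $\ell_t(F/E)/(1+|\ell_t(F/E)|)$ converges for all $E,F\in\cP$.
\end{enumerate}
\end{defn}

\begin{lem}\label{L:basic}
The following hold for any path.
\begin{enumerate}
\item If $E\in\cP$, then $Z_t(E)e^{-\ell_t(E)}\to1$.
\item Let $X$ have a limit HN filtration with factors $G_1,\dots,G_r$. For $t\gg0$, the $\sigma_t$-HN factors of $X$ are those of $G_1$, followed by those of $G_2$, and so on. If $r\ge2$, the width of $X$ has positive $\liminf$.
\end{enumerate}
\end{lem}

\begin{proof}
Every HN phase $\psi$ of an object $E\in\cP$ satisfies $|\psi-\phi_t(E)|\le\phi_t^+(E)-\phi_t^-(E)\to0$. This gives (1), because $Z_t(E)e^{-\ell_t(E)}$ is a convex combination of the numbers $e^{i\pi(\psi-\phi_t(E))}$. In (2) it gives $\liminf(\phi_t^-(G_j)-\phi_t^+(G_{j+1}))>0$, so refining by the HN filtrations of the $G_j$ produces an HN filtration of $X$ for $t\gg0$. The claim on the width follows.
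\end{proof}

For the rest of this section, $\sigma_\bullet$ is quasi-convergent.

\begin{lem}\label{L:compare}
For $E,F\in\cP$, the difference $\phi_t(F)-\phi_t(E)$ either tends to $\pm\infty$ or is bounded for $t\gg0$. In the second case, either $\ell_t(F/E)$ converges or $m_t(F)/m_t(E)$ tends to $0$ or to $\infty$.
\end{lem}

\begin{proof}
The function $f(t)=\phi_t^+(F)-\phi_t^+(E)$ is continuous and equals $\phi_t(F)-\phi_t(E)+o(1)$. For $q\in\bZ$, the width of $E[q]\oplus F$ is $|f(t)-q|+o(1)$. If this object is limit semistable for some $q$, then $f$ converges. Otherwise $\liminf|f(t)-q|>0$ for every $q$, by Lemma \ref{L:basic}(2). By continuity, $f$ then eventually stays on one side of any given integer, so it is bounded or tends to $\pm\infty$.

Now suppose that $f$ is bounded, and let $u$ be the limit in Definition \ref{D:qc}(ii). If $|u|<1$, then $\ell_t(F/E)$ converges. If $|u|=1$, then $|\ell_t(F/E)|\to\infty$ with bounded imaginary part. Hence $u=\pm1$ and the real part tends to $\pm\infty$.
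\end{proof}

\begin{defn}[\cite{HLJR}]
For $E,F\in\cP$, write
\begin{enumerate}
\item $F\iprec E$ if $\phi_t(E)-\phi_t(F)\to\infty$, and $F\isim E$ if this difference is bounded for $t\gg0$;
\item $F\prec E$ if $F\iprec E$, or if $F\isim E$ and $m_t(F)=o(m_t(E))$;
\item $F\sim E$ if $\ell_t(F/E)$ converges, and $F\preceq E$ if $F\prec E$ or $F\sim E$.
\end{enumerate}
\end{defn}

These relations are transitive, and $E[1]\sim E$. By Lemma \ref{L:compare}, $\iprec$ totally orders $\cP/{\isim}$ and $\prec$ totally orders $\cP/{\sim}$.

\subsection{Limit HN factors in an exact triangle}

Given a pre-stability condition $(Z,\cQ)$ and an interval $(a,a+1]$, define the \emph{weight} of an object $X$ with HN factors $H_j\in\cQ(\phi_j)$ by
\[
w(X)=\sum_{\phi_j\in(a,a+1]}|Z(H_j)|\sin\pi(\phi_j-a).
\]
It is additive on direct sums, and $0\le w(X)\le m(X)$.

\begin{lem}\label{L:weight}
For every exact triangle $X\to Y\to X'$ one has $w(Y)\le w(X)+w(X')$.
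\end{lem}

\begin{proof}
On the heart $\cQ(a,a+1]$, the function $\rho=\Im(e^{-i\pi a}Z)$ is nonnegative and additive on short exact sequences. We have $w=\rho\circ H^0$, and $H^0(Y)$ is an extension of a subobject of $H^0(X')$ by a quotient of $H^0(X)$.
\end{proof}

\begin{prop}\label{P:domination}
Let $X\to Y\oplus Y'\to X'$ be an exact triangle, and choose any limit HN filtrations of $X$, $Y$ and $X'$. For each factor $F$ of $Y$, some factor $G$ of $X$ or of $X'$ satisfies
\[
\text{\textup{(a)} } F\isim G,\qquad
\text{\textup{(b)} } F\preceq G,\qquad
\text{\textup{(c)} } \liminf\big(\phi_t(G)-\phi_t(F)\big)\le0.
\]
\end{prop}

\begin{proof}
Let $G$ range over the finitely many factors of $X$ and $X'$. Choose $\epsilon\in(0,1)$ smaller than every positive value taken by the $\liminf$ in (c). Let $w_t$ be the weight for $\sigma_t$ and the interval
\[
I_t=(\phi_t(F)+\epsilon-1,\ \phi_t(F)+\epsilon].
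\]
For $t\gg0$, Lemmas \ref{L:basic}(2) and \ref{L:weight} give
\[
\sum_Gw_t(G)=w_t(X)+w_t(X')\ge w_t(Y)\ge w_t(F)=(\sin\pi\epsilon+o(1))\,m_t(F).
\]
If $G$ violates (a) or (c), then for $t\gg0$ none of its HN phases lies in $I_t$, so $w_t(G)=0$. If $G$ satisfies (a) but violates (b), then $w_t(G)\le m_t(G)=o(m_t(F))$. The sum is not $o(m_t(F))$, so some $G$ satisfies all three conditions.
\end{proof}

\subsection{The decomposition and its filtration}

For $S\subset\cP$, let $\cC_S$ consist of the objects that have a limit HN filtration with all factors in $S$. The categories $\cC^E$, $\cC_{\preceq E}$ and $\cC_{\prec E}$ correspond to $S=\{F\isim E\}$, $\{F\preceq E\}$ and $\{F\prec E\}$. Each of these sets satisfies
\begin{equation}\label{E:closed}
G\in S,\quad F\isim G,\quad F\preceq G\quad\Longrightarrow\quad F\in S.
\end{equation}

\begin{cor}\label{C:thick}
If $S$ satisfies \eqref{E:closed}, then $\cC_S$ is a thick triangulated subcategory, and every limit HN filtration of an object of $\cC_S$ has its factors in $S$.
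\end{cor}

\begin{proof}
Since $G[\pm1]\sim G$, the category is closed under shifts. Let $X\to Y\oplus Y'\to X'$ be exact with $X,X'\in\cC_S$. By Proposition \ref{P:domination}, every limit HN filtration of $Y$ has its factors in $S$. Taking $Y'=0$ gives closure under extensions, taking $X'=0$ gives closure under summands, and taking both to be zero gives the last claim.
\end{proof}

\begin{thm}\label{T:sod}
The subcategories $\cC^E$, $\cC_{\preceq E}$ and $\cC_{\prec E}$ are triangulated and thick. There is a semiorthogonal decomposition $\cC=\langle\cC^E:E\in\cP/{\isim}\rangle$, ordered by $\iprec$. It restricts to a decomposition of $\cC_{\preceq E}$ whose factors are the $\cC^F$ with $F\iprec E$, followed by $\cC^E\cap\cC_{\preceq E}$.
\end{thm}

\begin{proof}
The first claim is Corollary \ref{C:thick}. If $F\iprec E$ and the objects $X\in\cC^E$ and $Y\in\cC^F$ are nonzero, then $\phi_t^-(X)-\phi_t^+(Y)\to\infty$ by Lemma \ref{L:basic}(2), so $\Hom(X,Y)=0$. The $\isim$-classes of the factors of a limit HN filtration are weakly decreasing. Merging the factors in each class gives the filtrations required for both decompositions.
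\end{proof}

\subsection{Pre-stability conditions on the graded pieces}

For $F\sim E$, put $\ell_E(F)=\lim\ell_t(F/E)$ and $\phi_E(F)=\Im\ell_E(F)/\pi=\lim(\phi_t(F)-\phi_t(E))$.

\begin{thm}\label{T:quotient}
For $E\in\cP$, there is a unique pre-stability condition $\sigma_E=(Z_E,\cQ_E)$ on $\cC_{\preceq E}/\cC_{\prec E}$ such that
\begin{enumerate}
\item the nonzero objects of $\cQ_E(\phi)$ are those isomorphic to some $F\sim E$ with $\phi_E(F)=\phi$; and
\item $Z_E(F)=e^{\ell_E(F)}=\lim Z_t(F)/Z_t(E)$ for all $F\sim E$.
\end{enumerate}
If $E'\sim E$, then $\sigma_E=\ell_E(E')\cdot\sigma_{E'}$.
\end{thm}

\begin{proof}
Conditions (1) and (2) determine $\sigma_E$, and the last claim follows from $\ell_E(F)=\ell_{E'}(F)+\ell_E(E')$. It remains to check the axioms.

\medskip\noindent
\emph{The central charge.} Let $p$ be the projection of $K_0(\cC)$ onto the summand $K_0(\cC^E)$ given by Theorem \ref{T:sod}. If $X\in\cC_{\preceq E}$ has limit HN factors $G_j$, then $p[X]=\sum_{G_j\isim E}[G_j]$. In this sum, either $G_j\sim E$ or $m_t(G_j)=o(m_t(E))$. So Lemma \ref{L:basic}(1) gives
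\begin{equation}\label{E:charge}
Z_E(X):=\lim\frac{Z_t(p[X])}{Z_t(E)}=\sum_{G_j\sim E}e^{\ell_E(G_j)}.
\end{equation}
The middle expression is additive on triangles, and the last one vanishes on $\cC_{\prec E}$. Hence $Z_E$ descends to $K_0(\cC_{\preceq E}/\cC_{\prec E})$ and satisfies (2). In particular, each $F\sim E$ is nonzero in the quotient, and $Z_E(F)\in\bR_{>0}e^{i\pi\phi_E(F)}$.

\medskip\noindent
\emph{Shifts, sums and HN filtrations.} Clearly $\cQ_E(\phi)[1]=\cQ_E(\phi+1)$. If $F,F'\sim E$ both have $\phi_E=\phi$, then $F\oplus F'$ has HN phases $\phi_t(E)+\phi+o(1)$ and mass $m_t(F)+m_t(F')$, so it also lies in $\cQ_E(\phi)$. Take a limit HN filtration of $X\in\cC_{\preceq E}$. The arrows with cone $\prec E$ become invertible in the quotient. The remaining factors are $\sim E$ and have strictly decreasing $\phi_E$, so they form an HN filtration there.

\medskip\noindent
\emph{Vanishing of morphisms.} Let $A,B\sim E$ with $\phi_E(A)>\phi_E(B)$. A morphism $A\to B$ in the quotient has the form $fs^{-1}$, where $f\colon Y\to B$ is a morphism in $\cC_{\preceq E}$ and $N\to Y\xrightarrow{s}A$ is an exact triangle with $N\in\cC_{\prec E}$. Let $Y_\bullet$ be a limit HN filtration of $Y$. Since $Z_E(Y)=Z_E(A)\ne0$, some factor is $\sim E$. Let $F=\Cone(Y_{j-1}\to Y_j)$ be the last such factor. Then $Y_j\to Y$ is invertible in the quotient.

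Apply Proposition \ref{P:domination} to $F$ and the triangle $N\to Y\to A$. All factors of $N$ are $\prec F$, so (b) forces $G=A$. Now (c) gives $\phi_E(F)\ge\phi_E(A)>\phi_E(B)$. Therefore $\phi_t^-(Y_j)=\phi_t^-(F)>\phi_t^+(B)$ for $t\gg0$, and the composite $Y_j\to Y\to B$ is zero. Thus $f$ vanishes in the quotient.
\end{proof}

\subsection{Numerical paths}

For a triangulated subcategory $\cD\subset\cC$, write $v(\cD)$ for the image of $K_0(\cD)$ in $\Lambda$. Let $\Lambda_E$ be $v(\cC_{\preceq E})/v(\cC_{\prec E})$ modulo torsion, and fix a norm $\|\cdot\|_E$ on $\Lambda_E\otimes\bR$. The map $v$ induces a surjection $K_0(\cC_{\preceq E}/\cC_{\prec E})\to\Lambda_E$.

\begin{defn}[\cite{HLJR}]\label{D:numerical}
The path is \emph{numerical} if the subgroups $v(\cC^E)$, for $E\in\cP/{\isim}$, are linearly independent over $\bQ$. A numerical path has the \emph{support property} if for each $E\in\cP$ there is $c_E>0$ such that $\lim|Z_t(F)|/|Z_t(E)|\ge c_E\|v(F)\|_E$ for all $F\sim E$.
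\end{defn}

\begin{thm}\label{T:numerical}
If $\sigma_\bullet$ is numerical, then each $Z_E$ factors through $\Lambda_E$, which is therefore nonzero. The path has the support property if and only if every $\sigma_E$ has the support property with respect to $\Lambda_E$.
\end{thm}

\begin{proof}
The groups $v(\cC^F)$ generate $\Lambda$ by Theorem \ref{T:sod}, so $\Lambda$ is their direct sum. Thus $v(p[X])$ is the component of $v(X)$ in $v(\cC^E)$, and \eqref{E:charge} shows that $Z_E(X)$ depends only on $v(X)$. The resulting homomorphism $v(\cC_{\preceq E})\to\bC$ kills $v(\cC_{\prec E})$ and has torsion free target, so it factors through $\Lambda_E$. By Theorem \ref{T:quotient}, the inequality in Definition \ref{D:numerical} is precisely the support property for $\sigma_E$.
\end{proof}

\section{From decompositions to paths}\label{S:gluing}

\subsection{A uniform vanishing bound}

In this subsection $\cC$ is the homotopy category of a pre-triangulated dg-category over a field $k$. Recall that $\cC$ is \emph{smooth} if, in the derived category of bimodules, the diagonal $(A,B)\mapsto\RHom(A,B)$ belongs to the thick subcategory generated by the representable bimodules
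\begin{equation}\label{E:representable}
(A,B)\longmapsto\RHom(V,B)\otimes_k\RHom(A,U),\qquad U,V\in\cC.
\end{equation}
It is \emph{proper} if each $\RHom(A,B)$ has finite dimensional total cohomology. A triangulated subcategory is \emph{admissible} if its inclusion has both adjoints. We use one standard fact, which follows from \cite[Thm.~1.3]{BvdB03}: if $\cC$ is smooth, proper and idempotent complete, then the factors of any decomposition $\cC=\langle\cC_1,\dots,\cC_n\rangle$ are admissible.\endnote{We recall the deduction. A \emph{strong generator} is an object $T$ for which there is a $d$ such that every object is a summand of one having a filtration of length $d$ whose factors are finite sums of shifts of $T$. The cited theorem concerns an idempotent complete $k$-linear triangulated category that has a strong generator and satisfies $\sum_q\dim\Hom(A,B[q])<\infty$ for all $A,B$. It states that a contravariant cohomological functor $H$ to vector spaces is representable if $\sum_q\dim H(A[q])<\infty$ for all $A$. Now the diagonal of $\cC$ is a summand of a finite iterated extension of shifts of bimodules \eqref{E:representable}. Fixing $B$ and using properness and the Yoneda embedding shows that the sum of the objects $U$ that occur is a strong generator of $\cC$. Its projection is a strong generator of $\cC_i$, and $\cC_i$ is idempotent complete because it is thick in $\cC$. Applying the theorem to $\Hom(-,U)$ on $\cC_i$ and to $\Hom(V,-)$ on $\cC_i^{\mathrm{op}}$, for arbitrary $U,V\in\cC$, gives the two adjoints.}

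\begin{prop}\label{P:bound}
Let $\cC$ be smooth, and let $\cQ_1,\cQ_2$ be slicings of admissible subcategories $\cC_1,\cC_2$. There is an integer $N$ such that $\Hom(\cQ_1(\phi),\cQ_2(\psi))=0$ whenever $\phi-\psi\ge N$.
\end{prop}

\begin{proof}
Put $\cA_i=\cQ_i(0,1]$. Consider the bimodules $M$ for which there is an integer $N$ with $H^qM(A,B)=0$ for all $q\le-N$, $A\in\cA_1$ and $B\in\cA_2$. They form a thick subcategory.

Given $U,V\in\cC$, let $U_1\in\cC_1$ be the image of $U$ under the right adjoint, and let $V_2\in\cC_2$ be the image of $V$ under the left adjoint. For $A\in\cA_1$ and $B\in\cA_2$ we have
\begin{align*}
\Hom(A,U[q])&=\Hom(A,U_1[q])=0&&\text{if $U_1=0$ or }q\le-\phi^+_{\cQ_1}(U_1),\\
\Hom(V,B[q])&=\Hom(V_2,B[q])=0&&\text{if $V_2=0$ or }q<\phi^-_{\cQ_2}(V_2)-1.
\end{align*}
By the K\"unneth formula, our thick subcategory contains the bimodules \eqref{E:representable}. Hence it contains the diagonal, that is, $\Hom(\cA_1,\cA_2[q])=0$ for all $q\le-N$ and some $N$. The claim follows because $\cQ_i(\phi)\subset\cA_i[\lceil\phi\rceil-1]$.
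\end{proof}

\subsection{Gluing by sorting}

From now on, fix $\cC=\langle\cC_1,\dots,\cC_n\rangle$ with nonzero factors, and suppose that $\Lambda=\bigoplus_i\Lambda_i$ with $\Lambda_i=v(\cC_i)$. Let $\tau_i=(Z_i,\cQ_i)\in\Stab_{\Lambda_i}(\cC_i)$ be given for each $i$. Filter $X\in\cC$ by its components in $\cC_n,\dots,\cC_1$, and refine by the HN filtrations of these components. We call the result the \emph{unsorted filtration} of $X$.

\begin{defn}
For $s\in\bR$, the tuple $(\tau_i)$ is \emph{$s$-separated} if $\Hom(\cQ_i(\phi),\cQ_j(\psi))=0$ whenever $i\ne j$ and $\psi\le\phi+s$.
\end{defn}

\begin{prop}\label{P:glue}
If $(\tau_i)$ is $1$-separated, then
\[
Z=Z_1\oplus\cdots\oplus Z_n,\qquad\cQ(\phi)=\{X_1\oplus\cdots\oplus X_n:X_i\in\cQ_i(\phi)\}
\]
define a stability condition $\gl(\tau_1,\dots,\tau_n)\in\Stab_\Lambda(\cC)$.
\end{prop}

\begin{proof}
The shift axiom, the $\Hom$-vanishing axiom and compatibility with $Z$ are immediate. Let $c>0$ be a support constant for all the $\tau_i$. If $X=\bigoplus_iX_i\in\cQ(\phi)$, then the numbers $Z_i(X_i)$ lie on one ray, so
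\[
|Z(X)|=\sum_i|Z_i(X_i)|\ge c\sum_i\|v(X_i)\|\ge c\|v(X)\|.
\]

To construct an HN filtration, start from the unsorted one. In it, the factors from any one $\cC_i$ have strictly decreasing phases. Suppose that a factor $A$ is immediately followed by a factor $B$ of greater phase. They come from different $\cC_i$, so $\Hom(B,A[1])=0$ by separatedness. Merging them therefore gives $A\oplus B$, which we refine in the opposite order. This swap preserves the order of the factors from each $\cC_i$, and it reduces by one the number of pairs of factors in which the later has the greater phase. After finitely many swaps, the phases are weakly decreasing.

Any two factors $A,B$ of the same phase $\phi$ again come from different $\cC_i$, so $\Hom(B,A[1])=0$. Merging all the factors of phase $\phi$ thus gives their direct sum, which lies in $\cQ(\phi)$.
\end{proof}

\begin{rem}\label{R:compare}
The heart $\cQ(0,1]$ is the extension closure of the hearts $\cQ_i(0,1]$, so $\gl(\tau_1,\dots,\tau_n)$ is the glued stability condition in the sense of \cite{CP10,HLJR}. In \cite[\S3.2]{HLJR}, a tuple is called \emph{strongly gluable} if for some $\epsilon>0$ one has $\Hom^{\le0}(\cQ_i(-1-\epsilon,2],\cQ_j(-1,2+\epsilon))=0$ for all $i<j$. A $4$-separated tuple satisfies this with $\epsilon=1/2$.
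\end{rem}

\subsection{Recovering a decomposition from a path}

\begin{thm}\label{T:converse}
Suppose that $\cC$ is smooth and that the $\cC_i$ are admissible; the latter is automatic if $\cC$ is also proper and idempotent complete. Let $z_1,\dots,z_n\colon[0,\infty)\to\bC$ be continuous functions such that for $i<j$,
\begin{equation}\label{E:rays}
\lim\frac{z_j(t)-z_i(t)}{1+|z_j(t)-z_i(t)|}=e^{\sqrt{-1}\,\theta_{ij}}\quad\text{with }\theta_{ij}\in(0,\pi).
\end{equation}
For example, one may take $z_j(t)=\sqrt{-1}\,jt$. Then:
\begin{enumerate}
\item for each $s$, the tuple $(z_i(t)\cdot\tau_i)$ is $s$-separated for $t\gg0$, and in particular it is eventually strongly gluable;
\item for $t\gg0$, the stability conditions $\sigma_t=\gl(z_1(t)\cdot\tau_1,\dots,z_n(t)\cdot\tau_n)$ form a numerical quasi-convergent path; and
\item the decomposition of Theorem \ref{T:sod} is $\langle\cC_1,\dots,\cC_n\rangle$, and if $\cC^E=\cC_i$, then the natural equivalence $\cC_i\simeq\cC_{\preceq E}/\cC_{\prec E}$ identifies $\sigma_E$ with $(-\ell_{\tau_i}(E))\cdot\tau_i$.
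\end{enumerate}
\end{thm}

\begin{proof}
Acting by $z_i(t)$ adds $y_i(t)=\Im z_i(t)/\pi$ to the phases in $\cC_i$. By \eqref{E:rays}, $y_j(t)-y_i(t)\to\infty$ for $i<j$. For (1) we need
\[
\Hom\big(\cQ_i(\phi-y_i(t)),\cQ_j(\psi-y_j(t))\big)=0\qquad\text{for $i\ne j$ and $\psi\le\phi+s$.}
\]
For $i>j$ this is semiorthogonality. For $i<j$ it follows from Proposition \ref{P:bound} as soon as $y_j(t)-y_i(t)\ge N+s$.

Thus $\sigma_t$ is defined for $t\gg0$ by Proposition \ref{P:glue}. Its central charge is continuous in $t$. By \eqref{E:metric}, the slicings of $\sigma_t$ and $\sigma_{t'}$ are at distance at most $\max_i|y_i(t)-y_i(t')|$. So the path is continuous.

\medskip\noindent
\emph{Quasi-convergence.} Let $S_i$ be the class of nonzero $\tau_i$-semistable objects. Each $G\in S_i$ is $\sigma_t$-semistable, and
\begin{equation}\label{E:ell}
\ell_t(G)=\ell_{\tau_i}(G)+z_i(t).
\end{equation}
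Hence the unsorted filtration of any object is a limit HN filtration. By Lemma \ref{L:basic}(2), the unsorted filtration of a limit semistable object has only one factor, so $\cP=S_1\sqcup\dots\sqcup S_n$. Condition (ii) of Definition \ref{D:qc} now follows from \eqref{E:rays} and \eqref{E:ell}.

\medskip\noindent
\emph{The limiting data.} By \eqref{E:ell}, the equivalence classes of both $\isim$ and $\sim$ are $S_1,\dots,S_n$, in increasing order. So for $E\in S_i$ we have $\cC^E=\cC_i$, $\cC_{\preceq E}=\langle\cC_1,\dots,\cC_i\rangle$ and $\cC_{\prec E}=\langle\cC_1,\dots,\cC_{i-1}\rangle$. The path is numerical because $\Lambda=\bigoplus_i\Lambda_i$. Finally, \eqref{E:ell} gives $\ell_E(G)=\ell_{\tau_i}(G)-\ell_{\tau_i}(E)$ for all $G\in S_i$, which identifies $\sigma_E$.
\end{proof}

\printendnotes

\end{document}
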